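\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\from}{\colon\thinspace}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\inj}{inj}
\newcommand{\Mdel}{\overline{M}}
\newcommand{\bw}[2]{\operatorname{BW}_{#1}(#2)}

\title[An elementary proof of the coning theorem]{An elementary proof of the coning theorem for hyperbolic manifolds with geodesic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

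\begin{document}

\begin{abstract}
Suppose that the boundary of a compact hyperbolic manifold $M$ is totally geodesic. Kelln and Manning proved that coning off the boundary components gives a negatively curved space, provided that the injectivity radius of $\partial M$ is large enough in terms of the width of its collar. We give a short proof which needs no curvature theorem for singular warped products or cones. The metric comes from the maximum of two affine functions, and has an explicit curvature bound.

We also give a short proof of their criterion for a locally convex subset to stay locally convex after coning.
\end{abstract}

\maketitle

\section{Introduction}

Gromov suggested in \cite[7.A.VI]{Gromov} that hyperbolic groups could be produced by attaching cones to the ends of suitable manifolds. Mosher and Sageev~\cite{MS} carried this out for hyperbolic cusps, taking the Gromov--Thurston $2\pi$ theorem~\cite{BlHo} as their model, and Fujiwara and Manning~\cite{FM} extended the construction to partial cones. The case of a compact manifold with totally geodesic boundary is due to Kelln and Manning~\cite{KM}. Their theorems supply the metrics on the non-cubulable pseudomanifolds of Manning and Ruffoni~\cite{MR}. (Throughout, a space is \emph{negatively curved} if it is locally $\CAT(\kappa)$ for some $\kappa<0$.)

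The proof in~\cite{KM} builds a convex warping function by an interpolation lemma from~\cite{FM}, verifies a differential inequality in the barrier sense, and shows that each boundary component is $\CAT(\kappa)$ for a certain $\kappa>0$. It then invokes the Alexander--Bishop theorem on warped products of metric spaces~\cite{AB}.

In this paper we replace these four steps by two observations. The first is that when the warping function is used as a coordinate, the metric takes the form $dr^2/h(r^2)+r^2g$, and its curvature is negative as soon as $h'>0$. The hyperbolic collar and the standard cone both have \emph{affine} $h$, so we join them by taking the larger function and rounding the corner. The second is that the bound on the injectivity radius makes geodesics in the standard cone unique, after which Alexandrov's patchwork applies. For the main theorem we quote only the curvature formula for a smooth warped product and the textbook facts listed in Section~\ref{ss:thin}.

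The individual devices have precedents. Treating a model near the singular set separately from the Riemannian part is the plan of \cite[\S4]{FM}. The radial coordinate is familiar from the Einstein metrics of Anderson~\cite{Anderson} and Fine--Premoselli~\cite{FP}. Proposition~\ref{prop:cone} is a case of Berestovskii's theorem on cones \cite[II.3.14]{BH}. We prove it directly, subdividing triangles as Allcock does in the proof of \cite[Theorem 3.1]{Allcock}. The difficult part of his argument is the uniqueness of geodesics, which is easy in our setting.

\subsection{Statement of main theorems}
We begin with the terminology of~\cite{KM}. The manifold $M$ is connected and has dimension at least two. A \emph{geodesic} is a shortest path, and $N_t(A)$ is the open $t$--neighborhood of $A$.

\begin{definition}
The \emph{cone-off} $\widehat M$ is formed from $M\sqcup(\partial M\times[0,1])$ by gluing $(p,1)$ to $p\in\partial M$ and collapsing $L\times\{0\}$ to a point for each component $L$ of $\partial M$. For $S\subset M$, the subset $\widehat S$ is the image of $S\sqcup((S\cap\partial M)\times[0,1])$.
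\end{definition}

\begin{definition}
For a closed subset $A$ of a geodesic space $Z$, consider the non-degenerate local geodesics which meet $A$ exactly in their endpoints. Half the infimum of their lengths is the \emph{buffer width} $\bw{Z}{A}$.
\end{definition}

Apart from its last sentence, the following is \cite[Theorem A]{KM}.

\begin{thmA}\label{thm:A}
Suppose that $M$ is a compact hyperbolic manifold, that $\partial M$ is totally geodesic, and that the numbers $b,c$ satisfy
\begin{equation}\label{eq:A1}\tag{A1} 0<b<\bw{M}{\partial M}\end{equation}
and
\begin{equation}\label{eq:A2}\tag{A2} \inj(\partial M)\ge c>\pi/\sinh b.\end{equation}
Then $\widehat M$ carries a negatively curved metric $\hat d$ for which $M\subset\widehat M$ is the image of a locally isometric embedding of $M\smallsetminus N_b(\partial M)$. The metric can be taken to be locally $\CAT(-k^2)$ for any $k$ with
\begin{equation}\label{eq:k}\tag{$*$}
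0<k^2<\frac{\sinh^2b-(\pi/c)^2}{\cosh^2b}.
\end{equation}
\end{thmA}

\begin{remark}
As in~\cite{KM}, the metric is Riemannian away from the cone points, and the embedding is a Riemannian isometry onto its image. Condition~\eqref{eq:A2} makes the right side of~\eqref{eq:k} positive, so a suitable $k$ always exists.
\end{remark}

The second theorem is \cite[Theorem B]{KM}. A subset $S$ of a geodesic space is \emph{convex} if it contains all geodesics joining its points. It is \emph{locally convex} if each of its points has a neighborhood $U$ with $S\cap U$ convex.

\begin{definition}
For $S\subset M$ and $0\le t<\bw{M}{\partial M}$, let $P_t\subset\partial M$ be the orthogonal projection of the set of points of $S$ at distance $t$ from $\partial M$.
\end{definition}

\begin{thmA}\label{thm:B}
Let $M,b,c$ be as in Theorem~\ref{thm:A}, and let $S\subset M$ be closed and locally convex. Assume that for some $b'\in(b,\bw{M}{\partial M})$:
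\begin{enumerate}[({B}1)]
\item\label{B1} an isotopy $(\Phi_t)_{0\le t\le b'}$ of $\partial M$, starting at the identity, has $\Phi_t(P_0)=P_t$ for every $t$;
\item\label{B2} $P_s\subseteq P_t$ whenever $0\le t<s<b'$;
\item\label{B3} $\bw{\partial M}{P_t}>c/2$ whenever $0\le t<b'$.
\end{enumerate}
Then the metric in Theorem~\ref{thm:A} can be chosen so that $\widehat S$ is locally convex.
\end{thmA}

The corollaries in~\cite{KM} about finite covers, hyperbolicity and quasi-convexity are deduced there from these two statements, and we do not repeat them.

\section{Preliminaries}

\subsection{Warped products}
Let $(L,g_L)$ be a closed connected hyperbolic manifold or a circle, and let $h\from[0,\infty)\to(0,\infty)$ be smooth. On $(0,\infty)\times L$ consider the Riemannian metric
\[ g_h=\frac{dr^2}{h(r^2)}+r^2g_L. \]
Let $C_h(L)$ be the length space obtained by adding a single \emph{cone point} $o$ at $r=0$. The only geodesic from $o$ to $(r,p)$ is the radial segment, of length $s=\int_0^r h(\rho^2)^{-1/2}\,d\rho$.

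\begin{lemma}\label{lem:curv}
If $h'\ge k^2$, then $g_h$ has sectional curvature at most $-k^2$.
\end{lemma}
\begin{proof}
Regard $r$ as a function of $s$. Then $g_h=ds^2+r^2g_L$, with $\dot r^2=h(r^2)$ and hence $\ddot r=rh'(r^2)$. By the curvature formula for warped products \cite[\S7]{BO}, every sectional curvature is a convex combination of
\[ -\frac{\ddot r}{r}=-h'(r^2)\qquad\text{and}\qquad -\frac{1+\dot r^2}{r^2}=-\frac{1+h(r^2)}{r^2}, \]
with only the first occurring when $L$ is a circle. Both are at most $-k^2$, the second because $h(u)\ge k^2u$.
\end{proof}

We need two examples, in each of which $h$ is affine.

\begin{example}[The collar]\label{ex:collar}
Let $M$ be as in Theorem~\ref{thm:A} and put $w=\bw{M}{\partial M}$. The universal cover of $M$ is a convex region of hyperbolic space bounded by hyperplanes, any two of which are at least $2w$ apart. Normal coordinates $(t,p)$ therefore identify $N_w(\partial M)$ with $[0,w)\times\partial M$, carrying the metric $dt^2+\cosh^2t\,g_{\partial M}$. For $t>0$, the substitution $r=\cosh t$ turns this into the formula for $g_h$ with
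\[ h(u)=h_1(u):=u-1. \]
\end{example}

\begin{example}[The standard cone]\label{ex:plane}
Given $c,k>0$, let
\[ h_0(u):=(\pi/c)^2+k^2u. \]
Then $r=\frac{\pi}{ck}\sinh(ks)$, so $g_{h_0}=ds^2+k^{-2}\sinh^2(ks)\,(\pi/c)^2g_L$. In particular
\[ H:=C_{h_0}(\R/2c\Z) \]
is the plane of constant curvature $-k^2$ in polar coordinates. An arc of length $c$ in $\R/2c\Z$ subtends the angle $\pi$ at the origin.
\end{example}

\subsection{Thin triangles}\label{ss:thin}
Fix $\kappa<0$. All triangles will be geodesic and have distinct vertices. Call a triangle \emph{thin} if none of its Alexandrov angles exceeds the corresponding angle of its comparison triangle in the plane of curvature $\kappa$. We use the following facts from~\cite{BH}.
\begin{enumerate}[({T}1)]
\item\label{T:def} A geodesic space is $\CAT(\kappa)$ if and only if all its triangles are thin. Balls in such a space are convex, and so are $\CAT(\kappa)$ themselves (II.1.7, II.1.4).
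\item\label{T:riem} A smooth Riemannian manifold of sectional curvature at most $\kappa$ is locally $\CAT(\kappa)$ (II.1A.6).
\item\label{T:glue} In a geodesic space, suppose a triangle is cut into two thin triangles by a geodesic from a vertex to the opposite side. Then it is thin (II.4.10).
\item\label{T:patch} (Patchwork.) In a locally $\CAT(\kappa)$ metric space, suppose $x\notin[y,z]$ is joined to the points $m\in[y,z]$ by geodesics $[x,m]$ depending continuously on $m$. Then the resulting triangle $xyz$ is thin (II.4.9).
\item\label{T:cont} In a proper uniquely geodesic space, geodesics depend continuously on their endpoints (I.3.13).
\end{enumerate}

\section{Bounding the curvature of the standard cone}

In this section $h_0$ and $H$ are as in Example~\ref{ex:plane}. We assume $\inj(L)\ge c$ and write $C=C_{h_0}(L)$. We find the geodesics of $C$ by folding it into $H$.

\begin{lemma}\label{lem:geod}
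Any two points $x=(r_1,p)$ and $y=(r_2,q)$ of $C\smallsetminus\{o\}$ are joined by a unique geodesic.
\begin{enumerate}
\item If $d_L(p,q)\ge c$, it is $[x,o]\cup[o,y]$.
\item If $d_L(p,q)<c$, it lies in the cone $\Sigma$ over the unique geodesic $[p,q]$ of $L$, and $\Sigma$ is isometric to a convex sector of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $F\from C\to H$ by $F(r,z)=(r,\varphi(z))$, where $\varphi(z)=\min\{c,d_L(p,z)\}$. As $\varphi$ is $1$--Lipschitz, $F$ does not increase lengths. In each case we exhibit a path $\sigma$ from $x$ to $y$ which $F$ carries isometrically onto $[Fx,Fy]$. It follows that $\sigma$ is a geodesic, and that $F$ carries \emph{any} geodesic $\gamma$ from $x$ to $y$ onto $[Fx,Fy]$ with no loss of length. We then check that $\gamma=\sigma$.

In the first case $Fx$ and $Fy$ lie on opposite rays, and we take $\sigma=[x,o]\cup[o,y]$. Since $F\gamma$ passes through the origin, $\gamma$ passes through $o$, so $\gamma=\sigma$.

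In the second case $[p,q]$ is unique because $\inj(L)\ge c$. The map $F$ takes $\Sigma$ bijectively, preserving lengths, onto a sector of angle less than $\pi$. This sector is convex, so $F|_\Sigma$ is an isometry, and we take $\sigma$ to be the preimage of $[Fx,Fy]$ in $\Sigma$. Now $\gamma$ misses $o$; let $z$ be its projection to $L$. Since no length is lost, $|z'|=|(\varphi\circ z)'|$ almost everywhere. The angular coordinate $\varphi\circ z$ is monotone along $[Fx,Fy]$, so $z$ has length $d_L(p,q)$. Hence $z$ traverses $[p,q]$, so $\gamma\subset\Sigma$ and $\gamma=\sigma$.
\end{proof}

\begin{proposition}\label{prop:cone}
The cone $C$ is $\CAT(-k^2)$.
\end{proposition}
\begin{proof}
The space $C$ is proper, and it is uniquely geodesic by Lemma~\ref{lem:geod}. By~\ref{T:def} we must show that each triangle is thin. If a vertex lies on the opposite side, the whole triangle lies in that side and is thin. The other triangles $xyz$ fall into four cases.
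\begin{enumerate}[(i)]
\item \emph{The point $o$ is a vertex.} By Lemma~\ref{lem:geod} the triangle lies in a sector $\Sigma$, so it is isometric to its comparison triangle.
\item \emph{The point $o$ is interior to a side.} Cut along the geodesic from $o$ to the opposite vertex. Both pieces are thin by (i), and \ref{T:glue} applies.
\item \emph{The point $o$ lies on $[x,m]$ for some $m$ interior to $[y,z]$.} Cut along $[x,m]$. Both pieces are thin by (i) and (ii), and \ref{T:glue} applies.
\item \emph{No geodesic $[x,m]$ with $m\in[y,z]$ contains $o$.} These geodesics vary continuously by~\ref{T:cont}. They lie in $C\smallsetminus\{o\}$, which is locally $\CAT(-k^2)$ by Lemma~\ref{lem:curv} and~\ref{T:riem}. So \ref{T:patch} applies.\qedhere
\end{enumerate}
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Fix $M,b,c$ as in the theorem and $k>0$ satisfying~\eqref{eq:k}. In particular $k<1$.

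\subsection*{The function}
We have $h_0(0)>h_1(0)$, while the upper bound in~\eqref{eq:k} says exactly that
\[ h_0(\cosh^2b)<h_1(\cosh^2b). \]
So the graphs of these two affine functions cross over a point of $(0,\cosh^2b)$. Let $h$ be the convolution of $\max\{h_0,h_1\}$ with a smooth, even, non-negative bump function of integral $1$ and small support. Such a convolution leaves affine functions unchanged. Thus $h$ is smooth, $h'\ge k^2$, and
\[ h=h_0\ \text{ near }0,\qquad h=h_1\ \text{ on a neighborhood of }[\cosh^2b,\infty). \]

\subsection*{The space}
Let $\Mdel=M\smallsetminus N_b(\partial M)$. For each component $L$ of $\partial M$, attach the part $\{r\le\cosh b\}$ of $C_h(L)$ to $\Mdel$, gluing $(\cosh b,p)$ to the point with normal coordinates $(b,p)$. Call the result $X$. By Example~\ref{ex:collar}, the substitution $r=\cosh t$ identifies $g_h$ with the hyperbolic metric on a neighborhood of the seam. So the complement of the cone points in $X$ is a smooth Riemannian manifold containing $\Mdel$. We give $X$ the resulting length metric.

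\subsection*{The curvature}
Away from the cone points the sectional curvature is at most $-k^2$, by Lemma~\ref{lem:curv}, so $X$ is locally $\CAT(-k^2)$ there by~\ref{T:riem}. Since $h=h_0$ near $0$, for small $\varepsilon$ the $2\varepsilon$--ball about a cone point of $X$ is identified, preserving lengths of paths, with the $2\varepsilon$--ball about $o$ in $C_{h_0}(L)$. In either space, a path which joins two points of the $\varepsilon$--ball and leaves the $2\varepsilon$--ball is longer than the route through the cone point. The $\varepsilon$--balls are therefore isometric, and they are $\CAT(-k^2)$ by~\eqref{eq:A2} and Proposition~\ref{prop:cone}.

\subsection*{The homeomorphism}
Choose $b'\in(b,\bw{M}{\partial M})$ and an increasing homeomorphism $\xi\from[b,b']\to[0,b']$. Let $\psi\from X\to\widehat M$ be the identity on $M\smallsetminus N_{b'}(\partial M)$, and elsewhere put
\begin{align*}
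(t,p)&\mapsto(\xi(t),p)\in M && (b\le t\le b'),\\
(r,p)&\mapsto(p,\,r/\cosh b)\in\partial M\times[0,1] && (0\le r\le\cosh b).
\end{align*}
This is a homeomorphism taking $\Mdel$ onto $M$. Let $\hat d$ be the push-forward of the metric of $X$. The required embedding is $\psi|_{\Mdel}$.\qed

\section{Proof of Theorem~\ref{thm:B}}

We keep the notation of Section~\ref{sec:A}, taking $b'$ from the hypotheses of Theorem~\ref{thm:B}. As in~\cite{KM}, the model for $\widehat S$ is
\[ Y=(S\cap\Mdel)\cup\{(r,p)\mid 0\le r\le\cosh b,\ p\in P_b\}\subset X. \]
The two pieces agree along the seam, so $Y\cap\Mdel=S\cap\Mdel$.

\begin{lemma}\label{lem:Y}
The set $Y$ is locally convex in $X$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Replace the two formulas defining $\psi$ by
\[ (t,p)\mapsto\bigl(\xi(t),\,\Phi_{\xi(t)}\Phi_t^{-1}(p)\bigr),\qquad (r,p)\mapsto\bigl(\Phi_b^{-1}(p),\,r/\cosh b\bigr). \]
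These agree along the seam, and the first is the identity at $t=b'$. We again obtain a homeomorphism $X\to\widehat M$ taking $\Mdel$ onto $M$. By~\ref{B1}, $\Phi_{\xi(t)}\Phi_t^{-1}$ takes $P_t$ onto $P_{\xi(t)}$, and $\Phi_b^{-1}$ takes $P_b$ onto $P_0$. So the image of $Y$ is $\widehat S$. Push the metric forward and apply Lemma~\ref{lem:Y}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Y}]
We start with a consequence of~\ref{B3}:
\begin{equation}\label{eq:short}\tag{$\dagger$}
\text{a local geodesic in $\partial M$ of length less than $c$ with ends in $P_b$ lies in $P_b$.}
\end{equation}
Indeed, otherwise some subarc would meet the closed set $P_b$ exactly in its endpoints.

Let $y\in Y$. Small balls $B$ about $y$ are convex in $X$, so it is enough to show that, for small $B$, every geodesic $\gamma$ with ends in $Y\cap B$ lies in $Y$. If $y$ is interior to $\Mdel$, then $(X,Y)$ coincides with $(M,S)$ near $y$ and there is nothing to prove.

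Suppose $y$ is a cone point. By Lemma~\ref{lem:geod}, either $\gamma$ consists of radial segments, or it lies over a geodesic of $\partial M$ of length less than $c$ with ends in $P_b$. In both cases $\gamma\subset Y$, using~\eqref{eq:short} in the second.

Finally suppose $0<r(y)\le\cosh b$. Take $B$ so small that $0<r<\cosh b'$ on $B$, and that geodesics in $B$ project to paths of length less than $c$ in $\partial M$. In a smooth warped product, the projection of a geodesic to the fiber is constant or a reparametrized local geodesic \cite[7.38--7.39]{ONeill}. The ends of $\gamma$ project into $P_b$ by~\ref{B2}, so all of $\gamma$ does by~\eqref{eq:short}. Hence every point of $\gamma$ with $r\le\cosh b$ lies in $Y$.

If $r(y)<\cosh b$, this accounts for all of $\gamma$ once $B$ is small. If $r(y)=\cosh b$, then $y\in S$, and the metric is the hyperbolic one near $y$. We may thus assume that $B$ is also a ball of $M$ and that $S\cap B$ is convex in $M$. The closure of each component of $\gamma\cap\{r>\cosh b\}$ is a geodesic with ends in $Y\cap\Mdel\subset S$. It therefore lies in $S\cap\Mdel\subset Y$.
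\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} S.~B. Alexander and R.~L. Bishop, \emph{Curvature bounds for warped products of metric spaces}, Geom. Funct. Anal. \textbf{14} (2004), 1143--1181.

\bibitem{Allcock} D.~Allcock, \emph{Completions, branched covers, Artin groups, and singularity theory}, Duke Math. J. \textbf{162} (2013), 2645--2689. Numbering as in arXiv:1106.3459.

\bibitem{Anderson} M.~T. Anderson, \emph{Dehn filling and Einstein metrics in higher dimensions}, J. Differential Geom. \textbf{73} (2006), 219--261.

\bibitem{BO} R.~L. Bishop and B.~O'Neill, \emph{Manifolds of negative curvature}, Trans. Amer. Math. Soc. \textbf{145} (1969), 1--49.

\bibitem{BlHo} S.~A. Bleiler and C.~D. Hodgson, \emph{Spherical space forms and Dehn filling}, Topology \textbf{35} (1996), 809--833.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

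\bibitem{FP} J.~Fine and B.~Premoselli, \emph{Examples of compact Einstein four-manifolds with negative curvature}, J. Amer. Math. Soc. \textbf{33} (2020), 991--1038.

\bibitem{FM} K.~Fujiwara and J.~F. Manning, \emph{$\CAT(0)$ and $\CAT(-1)$ fillings of hyperbolic manifolds}, J. Differential Geom. \textbf{85} (2010), 229--269.

\bibitem{Gromov} M.~Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

\bibitem{KM} C.~Kelln and J.~Manning, \emph{Coning off totally geodesic boundary components of a hyperbolic manifold}, arXiv:2504.21652.

\bibitem{MR} J.~Manning and L.~Ruffoni, \emph{Incubulable hyperbolic $3$-pseudomanifold groups}, arXiv:2601.02655.

\bibitem{MS} L.~Mosher and M.~Sageev, \emph{Nonmanifold hyperbolic groups of high cohomological dimension}, preprint, 1997.

\bibitem{ONeill} B.~O'Neill, \emph{Semi-Riemannian geometry with applications to relativity}, Academic Press, 1983.

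\end{thebibliography}

\end{document}
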